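\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{The realization problem for planar polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Sch\"utz's solution of Walker's conjecture, generic planar $n$-gon spaces with isomorphic cohomology rings are diffeomorphic. We prove that for $n\leq 12$ every isomorphism of these rings is itself induced by a diffeomorphism, and that this fails for each $n\geq 13$. For arbitrary $n$, every isomorphism agrees in degrees at most three with one induced by a diffeomorphism, and the automorphisms induced by diffeomorphisms form a subgroup of finite index, a power of two. We compute the index for generic equilateral polygons.
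\end{abstract}

\maketitle

\section{Introduction}

A \emph{length vector} is a point $\ell=(\ell_1,\ldots,\ell_n)\in\R^n_{>0}$. The shapes of closed planar polygons with these side lengths form the \emph{planar polygon space}
\[
\M_\ell=\Big\{z\in (S^1)^n\,\Big|\,\sum_{i=1}^n\ell_iz_i=0\Big\}\Big/SO(2).
\]
Put $\ell(J)=\sum_{j\in J}\ell_j$. A set $J\subset\{1,\ldots,n\}$ is \emph{short} or \emph{long} if $\ell(J)$ is less or greater than half the perimeter, and $\ell$ is \emph{generic} if every set is one or the other. In that case $\M_\ell$ is a closed orientable manifold of dimension $n-3$. Generic vectors with the same short sets form a \emph{chamber}. Cohomology has integer coefficients unless stated otherwise.

Walker \cite{Wa} conjectured that the chamber can be read off from the cohomology ring. Farber, Hausmann and Sch\"utz \cite{FHS} proved this for the length vectors they call normal, and Sch\"utz treated the rest.

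\begin{theorem}[Sch\"utz \cite{Sc}]\label{schuetz}
If $\ell,\ell'\in\R^n_{>0}$ are generic and the graded rings $H^*(\M_\ell)$ and $H^*(\M_{\ell'})$ are isomorphic, then a permutation takes $\ell$ into the chamber of $\ell'$. In particular $\M_\ell$ and $\M_{\ell'}$ are diffeomorphic.
\end{theorem}

There are analogous results for spatial polygons \cite{FHS}, for polygons in higher dimensions \cite{FF} and for big polygon spaces \cite{Fr}. None of them relates the resulting diffeomorphism to the given isomorphism. A class of manifolds in which every isomorphism of cohomology rings is induced by a diffeomorphism is called \emph{strongly cohomologically rigid}. Bott manifolds form such a class, by Choi, Hwang and Jang \cite{CHJ}. We decide, for every $n$, whether Theorem \ref{schuetz} holds in this strong form.

\begin{theorem}\label{main}
Let $n\leq 12$ and let $\ell,\ell'\in\R^n_{>0}$ be generic. Then every graded ring isomorphism $H^*(\M_{\ell'})\to H^*(\M_\ell)$ is induced by a diffeomorphism $\M_\ell\to\M_{\ell'}$.

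For every $n\geq 13$ there is a generic $\ell\in\R^n_{>0}$ and a graded ring automorphism of $H^*(\M_\ell)$ which is not induced by any continuous map.
\end{theorem}

The automorphism group $\Aut H^*(\M_\ell)$ of the graded ring is usually infinite. Nevertheless only a finite part of it is lost when $n$ is large.

\begin{theorem}\label{alln}
Let $n\geq 3$ and let $\ell,\ell'\in\R^n_{>0}$ be generic.
\begin{enumerate}
\item For every graded ring isomorphism $\varphi:H^*(\M_{\ell'})\to H^*(\M_\ell)$ there is a diffeomorphism $f:\M_\ell\to\M_{\ell'}$ with $f^*=\varphi$ on the subring generated by the classes of degree at most $3$.
\item The automorphisms induced by diffeomorphisms form a subgroup of finite index in $\Aut H^*(\M_\ell)$, and the index is a power of $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{equi}
For $\ell=(1,\ldots,1)$ with $n$ odd, this index is $1$ if $n\equiv 3\bmod 4$ or $n\in\{5,9,17\}$. Otherwise it is $2^s$ with $s=\binom{n-1}{(n-3)/2}$.
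\end{theorem}

We do not determine the exact index for every chamber with $n\geq 13$; see Remark \ref{last}.

Theorem \ref{schuetz} reduces everything to the case $\ell=\ell'$, so the task is to construct enough self-diffeomorphisms. Section \ref{model} extends the description of $\M_\ell$ by points on the projective line, due to Kapovich and Millson \cite{KM}, to a larger class of manifolds. In Sections \ref{balanced} and \ref{special} we correct a given automorphism by diffeomorphisms until it fixes the balanced subalgebra of \cite{FHS} and the orientation. The automorphisms with this property form a free abelian group. In Section \ref{lattice} we describe it through the components of certain subgraphs of cubes.

Section \ref{diffeos} attaches a diffeomorphism to each relevant component. The main construction follows the idea of the barbell maps of Budney and Gabai \cite{BG}, where one disc is spun around another. Here the objects to be spun are singular subcomplexes. For components which are invariant under the antipodal map we obtain, in general, only twice the generator. The remaining factor of two is related to the Hopf invariant one problem, as in the classical case of $S^p\times S^p$. It is treated in Section \ref{hopf}.

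\section{Planar polygon spaces and stable points}\label{model}

A \emph{complex} on a finite set $V$ is a nonempty family $\Gamma$ of subsets of $V$, called faces, which is closed under taking subsets. Singletons need not be faces. Let $T^V=(\R\cup\{\infty\})^V$, and for $x\in T^V$ put $\infty(x)=\{i\mid x_i=\infty\}$. Define
\[
U_\Gamma=\{x\mid\infty(x)\in\Gamma\},\qquad K_I=\{x\mid x_j=0\mbox{ for }j\notin I\},\qquad K_\Gamma=\bigcup_{I\in\Gamma}K_I.
\]
The group $\R^V$ acts on $U_\Gamma$ by translation, and $\R_{>0}$ by scaling. We call a nonzero subspace $L\subset\R^V$ \emph{transverse} to $\Gamma$ if $L\cap\R^{I\cup J}=0$ for all $I,J\in\Gamma$.

\begin{lemma}\label{quotient}
If $L$ is transverse to $\Gamma$, it acts freely and properly on $U_\Gamma$. The map $K_\Gamma\to U_\Gamma/L$ is injective and a homology isomorphism. There is a continuous proper function $\rho:U_\Gamma/L\to[0,\infty)$ with zero set $K_\Gamma$ and $\rho(tx)=t\rho(x)$ for $t>0$.
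\end{lemma}

\begin{proof}
Freeness and injectivity are immediate from transversality. If $x_\nu\to x$ and $x_\nu+v_\nu\to x'$ in $U_\Gamma$ with $v_\nu\in L$, the coordinates of $v_\nu$ outside $\infty(x)\cup\infty(x')$ are bounded. Hence $v_\nu$ is bounded, and the action is proper. Each inclusion $K_I\to U_{2^I}$ is a homotopy equivalence, so $K_\Gamma\to U_\Gamma$ is a homology isomorphism by Mayer--Vietoris.

For $I\in\Gamma$ let $\rho_I(x)=\min_{v\in L}\max_{i\notin I}|x_i-v_i|\in[0,\infty]$. If $x_\nu\to x$ and $\rho_I(x_\nu)$ is bounded, the minimizing $v_\nu$ are bounded as before, so $\infty(x)\subset I$. Thus $\rho_I$ is continuous. Put $\rho=\min_I\rho_I$. Then $\{\rho\leq r\}$ is the image of the compact set $\bigcup_I T^I\times[-r,r]^{V-I}$.
\end{proof}

Let $\one=(1,\ldots,1)$. The line $\R\one$ is transverse to $\Gamma$ if and only if no two faces cover $V$. In this case we put
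\[
\X(\Gamma)=U_\Gamma/\R\one,\qquad M(\Gamma)=(\X(\Gamma)-K_\Gamma)/\R_{>0}.
\]
By Lemma \ref{quotient}, $M(\Gamma)$ is a closed manifold of dimension $|V|-2$. Call $x\in T^V$ \emph{$\Gamma$-stable} if
\[
\infty(x)\in\Gamma\qquad\mbox{and}\qquad\{i\mid x_i\neq h\}\notin\Gamma\mbox{ for all }h\in\R.
\]
The stable points form a principal bundle over $M(\Gamma)$, whose group $G=\{x\mapsto ax+h\one\mid a>0\}$ is contractible. All $M(\Gamma)$ with the same $V$ consist of $G$-orbits in $T^V$. So two of them intersect in a common open subset, and they are compatibly oriented. The $i$-th coordinate defines a class $X_i\in H^1(M(\Gamma))$. We write $X_I$ for the ordered product of the $X_i$ with $i\in I$.

Let $\ell$ be generic with $\ell_1\leq\ldots\leq\ell_n$ and with $\{n\}$ short, so that $\M_\ell\neq\emptyset$. Put $m=n-1$, $d=n-3$, $[m]=\{1,\ldots,m\}$ and
\[
\Delta=\{I\subset[m]\mid I\cup\{n\}\mbox{ is short}\}.
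\]
We call a complex on $V$ \emph{thin} if $|I\cup J|\leq|V|-2$ for all faces $I,J$. The complex $\Delta$ is thin, because $[m]-J$ is long while $I\cup\{j\}$ is short for every $j$.

\begin{lemma}[compare \cite{KM}]\label{km}
There is a diffeomorphism $\M_\ell\cong M(\Delta)$ under which $X_i$ is the class of the map $z_i/z_n:\M_\ell\to S^1$.
\end{lemma}

\begin{proof}
Identify $\R\cup\{\infty\}$ with the boundary of the hyperbolic disc, with $\infty$ going to $1$. Then $G$ acts simply transitively on the disc. Put $x_n=\infty$. Stability means that every set of coinciding points among $x_1,\ldots,x_n$ is short. In that case the sum of the Busemann functions of the $x_i$ with weights $\ell_i$ is proper and has positive definite Hessian. Its unique critical point depends smoothly and equivariantly on $x$. It is the centre of the disc exactly when the corresponding $z_i\in S^1$ satisfy $\sum\ell_iz_i=0$. All solutions of this equation are stable, so they form a section of the principal bundle.
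\end{proof}

Let $\Gamma$ be thin and fix distinct real numbers $c_j$, $j\in V$. For $I\in\Gamma$ the points with $x_j=c_j$ for all $j\notin I$ are stable, so we obtain a map $\sigma_I:T^I\to M(\Gamma)$. We use the same symbol for its homology class. In $\X(\Gamma)$ it is homotopic to $K_I$. The subring $B^*\subset H^*(M(\Gamma))$ generated by the $X_i$ is the \emph{balanced subalgebra}. For polygon spaces the first two parts of the next lemma go back to \cite{FS,FHS}.

\begin{lemma}\label{basic}
Let $\Gamma$ be thin and $e=\dim M(\Gamma)$.
\begin{enumerate}
\item The $X_I$ with $I\in\Gamma$ form a basis of $B^*$, dual up to sign to the $\sigma_I$. All other $X_I$ vanish.
\item The cup product pairing gives exact sequences
\[
0\to B^k\to H^k(M(\Gamma))\to{\rm Hom}(B^{e-k},\Z)\to 0.
\]
\item If a cycle $z$ in $\X(\Gamma)-K_\Gamma\simeq M(\Gamma)$ bounds a chain $w$ in $\X(\Gamma)$, then the intersection numbers $z\cdot\sigma_J$ in $M(\Gamma)$ and $w\cdot K_J$ in $\X(\Gamma)$ agree up to sign.
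\end{enumerate}
\end{lemma}

\begin{proof}
A smooth section of the scaling action exhibits $M(\Gamma)$ as the boundary of a compact neighbourhood $\X_1$ of $K_\Gamma$, which is a deformation retract of $\X(\Gamma)$. The ring $H^*(\X_1)=H^*(K_\Gamma)$ has the basis in (1), and evaluation on the $\sigma_I$ shows that it injects into $H^*(M(\Gamma))$. Now (2) is the sequence of the pair $(\X_1,\partial\X_1)$ combined with Lefschetz duality. For (3), push $z$ to $\partial\X_1$ and $w$ into $\X_1$, and use that $\sigma_J$ is homologous to $K_J$.
\end{proof}

If $\Delta$ has a face $I$ with $d$ elements, then $\Delta=2^I$ by thinness, and $\M_\ell\cong T^d\times S^0$. For this manifold, for the circle and for the empty set, all ring automorphisms come from diffeomorphisms. \emph{From now on we assume that $d\geq 2$ and that all faces of $\Delta$ have fewer than $d$ elements.} Then $M=M(\Delta)$ is connected and $B^d=0$. We write $\DD\subset\Aut H^*(M)$ for the subgroup induced by diffeomorphisms.

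\section{Automorphisms of the balanced subalgebra}\label{balanced}

\begin{proposition}\label{autB}
Every graded ring automorphism of $B^*$ is induced by a diffeomorphism of $M$, whose degree $\pm1$ can be prescribed.
\end{proposition}

\begin{proof}
Let $1,\ldots,k$ be the vertices of $\Delta$. If an element of a non-face is replaced by a larger one, the result is a non-face. Hence $\Aut(B^*\otimes\Q)\subset GL_k(\Q)$ contains the diagonal matrices and the maps $X_i\mapsto X_i+tX_j$ for $i<j$. A subgroup containing the triangular group is a standard parabolic subgroup, that is, a full group of block triangular matrices. So $\Aut B^*$ is generated by sign changes, by the maps $X_i\mapsto X_i+X_j$ with $i<j$, and by permutations preserving $\Delta$. These permutations act on $M(\Delta)$.

For the other generators, move $\ell$ within its chamber so that $\ell_1<\ldots<\ell_n$, and regard $M$ as the zero set of $\ell_n+\sum_{i\leq m}\ell_iz_i$ in $(S^1)^m$. For $E\subset[m]$ let $w=\ell_n+\sum_{i\in E}\ell_iz_i$. Let $g$ be a diffeomorphism of $(S^1)^E$ which preserves $|w|$ and is the identity near $\{w=0\}$. Put $\zeta=(w\circ g)/w$, with value $1$ near $\{w=0\}$. Applying $g$ to the coordinates in $E$ and multiplying the others by $\zeta$ multiplies the defining function by $\zeta$. This gives a diffeomorphism of $M$ of the same degree as $g$. If $\zeta$ is null-homotopic, it fixes $X_i$ for $i\notin E$.

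For $E=\{i\}$ and $g(z_i)=\bar z_i$ we have ${\rm Re}\,w>0$. We get a diffeomorphism $r_i$ of degree $-1$ which negates $X_i$ and fixes the other generators.

Let $E=\{i,j\}$ with $i<j$. For each $z_i$ we have $\ell_n-\ell_j<|\ell_n+\ell_iz_i|<\ell_n+\ell_j$, so the equation $|w|=\ell_n$ has two simple solutions $z_j$. Neither equals $1$. Thus $\{|w|=\ell_n\}$ consists of two regular circles homologous to the $z_i$-circle. On them $w\neq-\ell_n$, because $\ell_i+\ell_j<2\ell_n$. Let $g$ be a Dehn twist along one of the circles which preserves $|w|$. Since $w$ has a continuous argument near this circle, $\zeta$ is null-homotopic. We obtain $X_i\mapsto X_i\pm X_j$.

Finally, complex conjugation $\tau$ negates all $X_i$ and has degree $(-1)^{m+1}$ on $M$. So $\tau r_1\cdots r_m$ fixes $B^*$ and has degree $-1$.
\end{proof}

\section{Special length vectors}\label{special}

If $\Delta$ has no face with $d-1$ elements, then $H^1(M)=B^1$ by Lemma \ref{basic}, and every automorphism preserves $B^*$. The other length vectors are called \emph{special} in \cite{Sc}. The three cases in the next proof regroup the types introduced there.

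\begin{proposition}\label{moveB}
For every $\varphi\in\Aut H^*(M)$ there is a diffeomorphism $g$ of $M$ with $g^*\varphi(B^*)=B^*$.
\end{proposition}

\begin{proof}
We may assume that $\ell$ is special. The faces with $d-1$ elements are the complements of the long triples in $[m]$. By thinness, a face meets a long triple in at most one element, and two long triples share at least two elements. So one of the following holds.
\begin{enumerate}
\item[(a)] There is exactly one long triple.
\item[(b)] The long triples are the sets $\{u,u',j\}$ with $j\in H$, where $|H|\geq2$.
\item[(c)] There are three or four long triples, all inside one set with four elements.
\end{enumerate}
In case (a) let $E$ be the set of elements joined by an edge of $\Delta$ to some element of the triple. Otherwise let $E$ be the set of elements lying in no long triple. The faces with $d-1$ elements generate a subcomplex $\Delta_0$, which is the join of $2^E$ with a thin complex $\Gamma$ on $V=[m]-E$. Put $F=M(\Gamma)$ and $k=\dim F$. A section of the $G$-bundle over $F$ identifies $M_0=M(\Delta_0)$ with $T^E\times F$.

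In case (a), $\Gamma$ is a simplex missing three elements, and $F$ is a torus. In case (c), $F$ is a surface of genus $3$ or $4$, by Lemma \ref{basic}. In case (b), $\Gamma$ consists of the proper subsets of $H$, and $k=|H|$. Normalize $x_u=0$. The set $\{x_{u'}=0\}$ is a sphere $S^{k-1}$, as one sees in the coordinates $1/x_j$, $j\in H$. On its complement we can normalize $x_{u'}=\pm1$, and we get two copies of $T^H$ minus a point. So $F=T^k\#T^k$, and we write $H^1(F)=V_1\oplus V_2$ accordingly.

Let $F^\circ\subset F$ be obtained by deleting the points at which, for some $J\in\Delta-\Delta_0$, the coordinates in $V-J$ have a common finite value. Then $O=T^E\times F^\circ$ is open in both $M_0$ and $M$. For such $J$, the set $J\cap V$ is a singleton or, in case (b), possibly $H$. So $F-F^\circ$ is finite, except that in case (b) with $H\in\Delta$ it also contains the connecting sphere. Every class in $H^1(F)$ is therefore represented by a map $F\to S^1$ equal to $1$ near $F-F^\circ$.

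\emph{Comparison of $M$ and $M_0$.} The group $\Z^m\oplus H^1_c(O)$ maps to $H^1(M_0)$ and to $H^1(M)$, by means of the $X_i$ and of extension by zero. The first map is onto. So is the second, by Lemma \ref{basic}(2), since $\Delta$ and $\Delta_0$ have the same faces with $d-1$ elements and products with a class from $H^1_c(O)$ are computed in $O$. For the latter reason, and since $B^d=0$ in both manifolds, the two $d$-fold cup product forms pull back to the same form. The form of $M_0$ has trivial radical. We thus get a surjection
\[
\pi:H^1(M)\to H^1(M_0),\qquad\pi(X_i)=X_i,
\]
whose kernel is the radical $\Rad$ of the form of $M$. It commutes with the action of any compactly supported diffeomorphism $g$ of $O$, because $g^*y-y$ comes from a class in $H^1_c(O)$ determined by $y|_O$.

Lemma \ref{basic}(2) gives $\Rad\subset B^1$. So $\Rad$ is spanned by the $X_j$ with $\{j\}\in\Delta-\Delta_0$, and $B^1=\pi^{-1}(\Z^E\oplus B^1_F)$. Here $\Z^E$ is spanned by the $X_e$ with $e\in E$, and $B_F^*$ is the balanced subalgebra of $F$. The generators of $\Rad$ vanish on $O$ and have zero products with each other. Hence $\pi^{-1}H^1(F)$ annihilates $\Rad$.

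The automorphism $\varphi$ induces an automorphism $\bar\varphi$ of $H^1(M_0)=\Z^E\oplus H^1(F)$. Up to sign it preserves the form ${\rm vol}_E\wedge\kappa$, where $\kappa$ is the $k$-fold product form of $F$. It also preserves $H^1(F)$. In case (a) this holds because $\pi^{-1}H^1(F)$ is the whole annihilator of $\Rad$ in $H^1(M)$, by the choice of $E$. In the other cases $\lambda\wedge\kappa\neq0$ for every nonzero linear form $\lambda$ on $H^1(F)$. So $H^1(F)$ is the common kernel of the linear forms $\lambda$ on $H^1(M_0)$ with $\lambda\wedge{\rm vol}_E\wedge\kappa=0$.

\emph{Correction on $F$.} We next find a compactly supported diffeomorphism of $F^\circ$ which takes $\bar\varphi(B_F^1)$ to $B_F^1$. Recall that an orientation preserving diffeomorphism of a connected manifold of dimension at least $2$ is isotopic to one which is the identity near a given finite set.

In case (a) both groups are summands of corank one. They are zero if $k=1$, and otherwise they are related by an element of $SL_k(\Z)$. In case (c), and in case (b) with $k=2$ and $H\notin\Delta$, both are Lagrangian summands. The symplectic group is transitive on these, and it is realized by diffeomorphisms of $F$.

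In the rest of case (b) we claim that $\bar\varphi$ preserves $V_1\cup V_2$. For $k\geq3$ this union consists of the classes whose contraction with $\kappa$ has a radical of rank greater than $2$. For $k=2$ and $H\in\Delta$, the cup product of $M$ induces a map $\Lambda^2H^1(F)\to H^2(M)$. It kills $V_1\wedge V_2$, as the supports can be chosen disjoint. Its image has rank $2$: it contains a class whose product with $X_E$ is nonzero, and also $X_H\neq0$, for which $X_EX_H=0$. So $V_1\cup V_2$ consists of the classes for which multiplication $H^1(F)\to H^2(M)$ has rank at most $1$. This proves the claim. Now $B^1_F$ is the graph of an isomorphism $V_1\to V_2$, and $\kappa$ vanishes on it. The same then holds for $\bar\varphi(B_F^1)$. Two such graphs differ by an element of $SL(V_2)$, which we realize on the second torus.

\emph{Correction on $T^E$.} We may now assume $\bar\varphi(B_F^1)=B_F^1$. Then $\bar\varphi(\Z^E\oplus B^1_F)$ is spanned by $B_F^1$ and classes $X_e+\beta_e$ with $e\in E$ and $\beta_e\in H^1(F)$. Regard $T^E$ as a group, and represent the classes $-\beta_e$ by a map $b:F\to T^E$ equal to $1$ near $F-F^\circ$. The diffeomorphism $(\theta,y)\mapsto(\theta b(y),y)$ of $O$ completes the correction.
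\end{proof}

Let $\Omega\subset\Aut H^*(M)$ be the group of automorphisms which are the identity on $B^*$ and on $H^d(M)$. Propositions \ref{autB} and \ref{moveB} give the following.

\begin{corollary}\label{reduce}
$\Aut H^*(M)=\DD\cdot\Omega$.
\end{corollary}

\section{Automorphisms which fix the balanced subalgebra}\label{lattice}

Consider a partition $[m]=P\sqcup Q\sqcup R$ with $P\in\Delta$ and
\[
|P|=p,\qquad|Q|=q=d-2p,\qquad|R|=p+2.
\]
Let $\Gamma=\lk P=\{S\subset Q\cup R\mid P\cup S\in\Delta\}$. This is a thin complex on $Q\cup R$.

\begin{definition}
The graph $\GG(P,Q)$ has as vertices the sets $S\subset Q$ with $S\in\Gamma$ and $Q-S\in\Gamma$. Two vertices are adjacent if they differ in one element. For a component $C$ put $\bar C=\{Q-S\mid S\in C\}$. We call $C$ \emph{symmetric} if $C=\bar C$, and \emph{closed} if $S\cup\{r\}\notin\Gamma$ for all $S\in C\cup\bar C$ and $r\in R$.
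\end{definition}

All sets between two nested vertices are vertices, so nested vertices lie in the same component. If $C$ is closed, it follows that a face of $\Gamma$ containing a member of $C$ belongs to $C$.

In the graded tensor square of the exterior algebra on $X_1,\ldots,X_m$ expand
\[
(X_P\otimes X_P)\prod_{i\in Q}(X_i\otimes1-1\otimes X_i)=\sum_{S\subset Q}\theta_S,\qquad\theta_S=\pm X_{P\cup S}\otimes X_{P\cup(Q-S)}.
\]
Let $\theta_C=\sum_{S\in C}\theta_S\in B^*\otimes B^*$. For a closed component $C$ define
\[
\omega_C=\begin{cases}\theta_C-(-1)^p\theta_{\bar C}&\mbox{if }C\neq\bar C,\\ \theta_C&\mbox{if }C=\bar C\mbox{ and }p\mbox{ is odd.}\end{cases}
\]
Take one such element for each pair $\{C,\bar C\}$ and each partition. They involve disjoint sets of monomials, so they form a basis of a lattice $\mathcal L\subset B^*\otimes B^*$.

\begin{proposition}\label{omega}
Let $\delta\in H^*(M)\otimes H^*(M)$ be the diagonal class. Then $\omega(\varphi)=((\varphi-1)\otimes1)\delta$ defines an injective homomorphism $\omega:\Omega\to\mathcal L$. If $\varphi=f^*$ for a map $f$, the coefficient of $X_I\otimes X_J$ in $\omega(\varphi)$ is $\pm(f_*\sigma_I-\sigma_I)\cdot\sigma_J$.
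\end{proposition}

\begin{proof}
The map $\nu=\varphi-1$ is $B^*$-linear and kills $B^*$ and $H^d(M)$. By Lemma \ref{basic}(2), $B^*$ is its own orthogonal complement for the cup product pairing. Hence $\nu$ takes values in $B^*$, and $\delta\in B^*\otimes H^*(M)+H^*(M)\otimes B^*$. It follows that $\omega=\omega(\varphi)$ lies in $B^*\otimes B^*$, that it is additive in $\varphi$, and that $(\nu\otimes\nu)\delta=0$. Injectivity is Poincar\'e duality. The formula for the coefficients follows by evaluation on $\sigma_I\times\sigma_J$.

Let $t$ be the graded interchange of the two factors. We have $t\delta=(-1)^d\delta$ and $(\varphi\otimes\varphi)\delta=\delta$, and $\delta$ is annihilated by $X_i\otimes1-1\otimes X_i$. Therefore
\begin{equation}\label{rel}
(X_i\otimes1-1\otimes X_i)\,\omega=0\quad\mbox{for all }i,\qquad t\omega=-(-1)^d\omega.
\end{equation}
These equations hold separately for the part of $\omega$ formed by the monomials $X_I\otimes X_J$ with $I\cap J=P$ and $I\cup J=P\cup Q$. Write this part as $\sum a_S\theta_S$, with $S$ running over the vertices of $\GG(P,Q)$. For $i\in Q$, the first equation says that $a_S=a_{S\cup\{i\}}$ along every edge in direction $i$. For $i\in R$, it says that $a_S=0$ if $S\cup\{i\}$ or $(Q-S)\cup\{i\}$ lies in $\Gamma$. So $a_S$ is constant on components and vanishes on those which are not closed. Since $t\theta_S=(-1)^{p+q}\theta_{Q-S}$, the second equation gives $a_{Q-S}=-(-1)^pa_S$. Thus $\omega\in\mathcal L$.
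\end{proof}

The next lemma is the source of the bound $n\leq12$.

\begin{lemma}\label{comb}
Let $C$ be a closed symmetric component of $\GG(P,Q)$, and let $S_+$ be a vertex of $\GG(P,Q)$ with $\ell(S_+)$ maximal.
\begin{enumerate}
\item We have $\ell_i<\ell_r$ for all $i\in Q$ and $r\in R$. In particular $P$ determines $Q$.
\item If $S_+\in C$, then $|I\cup J|\leq q$ for all $I,J\in\Gamma$.
\item If $S_+\notin C$, then $q\geq8$, and $|S|\geq3$ for all $S\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $C$ contains a path from a set to its complement, it has an edge $\{S,S\cup\{i\}\}$ in every direction $i\in Q$. Here $S\cup\{i\}\in\Gamma$ and $S\cup\{r\}\notin\Gamma$, which gives (1). Put $S_-=Q-S_+$. The vertices of the graph are exactly the $S\subset Q$ with $\ell(S_-)\leq\ell(S)\leq\ell(S_+)$.

(2) Suppose that $|I\cup J|>q$. Passing to subsets, we may assume that $I$ and $J$ are disjoint with $|I\cup J|=q+1$. Let $r\in R$ have minimal length. By (1), some bijection $I\cup J\to Q\cup\{r\}$ does not increase lengths. It turns $I$ and $J$ into faces $S\cup\{r\}$ and $Q-S$, in some order. Then $S$ is a vertex, so $S_-\cup\{r\}\in\Gamma$. This is impossible, as $S_-\in C$ and $C$ is closed.

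(3) The edges of $C$ show that $\ell_i\leq\ell(S_+)-\ell(S_-)$ for all $i\in Q$. So $S_+-\{i\}$ is a vertex adjacent to $S_+$ for each $i\in S_+$. A set $S\in C$ is therefore not contained in $S_+$ and contains no $S_+-\{i\}$. The same applies to $Q-S$. Hence
\[
2\leq|S\cap S_+|\leq|S_+|-2,\qquad1\leq|S\cap S_-|\leq|S_-|-1,
\]
and $|S|\geq3$. As $C$ has edges in all directions, each of $|S\cap S_+|$ and $|S\cap S_-|$ takes at least two values on $C$. So $|S_+|\geq5$ and $|S_-|\geq3$.
\end{proof}

\section{Diffeomorphisms associated with closed components}\label{diffeos}

We keep the notation $P,Q,R,\Gamma$. An element of $\mathcal L$ is \emph{realized} if it lies in $\omega(\DD\cap\Omega)$.

The submanifold $\{x_i=\infty\mbox{ for all }i\in P\}$ of $M$ is $M(\Gamma)$. It is a regular fibre of a map to $T^P$, so it has a neighbourhood $\R^p\times M(\Gamma)$. Let $S^p=\R^p\cup\{\infty\}$. By a \emph{family} we mean a smooth family $f_v$, $v\in S^p$, of orientation preserving diffeomorphisms of $M(\Gamma)$ with $f_v={\rm id}$ for $v$ near $\infty$. We view it as a map $f:S^p\times M(\Gamma)\to M(\Gamma)$. For $S,T\in\Gamma$ with $|S|+|T|=q$ put
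\[
c(S,T)=f_*([S^p]\times\sigma_S)\cdot\sigma_T.
\]
For $p=0$ the class $[S^0]$ is the difference of the two points.

\begin{lemma}\label{family}
Suppose that $f$ is homotopic to the projection as a map into $\X(\Gamma)$. Then, for suitable signs, $\sum\pm c(S,T)X_{P\cup S}\otimes X_{P\cup T}$ is realized. In particular $c(S,T)=\pm c(T,S)$.
\end{lemma}

\begin{proof}
Define $\hat f(v,z)=(v,f_v(z))$ on $\R^p\times M(\Gamma)$ and extend by the identity. For $a\in H_*(M)$ we have $\hat f_*a-a=\pm f_*([S^p]\times a')$, where $a'$ is the transverse intersection of $a$ with $M(\Gamma)$. By assumption $B^*$ vanishes on this class, so $\hat f^*\in\Omega$. The intersection of $\sigma_I$ with $M(\Gamma)$ is $\pm\sigma_{I-P}$ if $P\subset I$, and it is empty otherwise. Now apply Proposition \ref{omega} and (\ref{rel}).
\end{proof}

For $p\geq1$ and a map $\alpha:S^p\to SO(p+1)$, let $\deg\alpha$ be the degree of $v\mapsto\alpha_vy$, where $y$ is a unit vector. We always take $\alpha$ smooth and equal to the identity near $\infty$. For odd $p$, the clutching function of the tangent bundle of $S^{p+1}$ has degree $\pm2$ and is null-homotopic in $SO(p+2)$. For $p=1,3,7$, multiplication in the division algebras gives a map of degree $1$.

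\begin{proposition}\label{rotate}
Let $p\geq1$, and suppose that $|I\cup J|\leq q$ for all $I,J\in\Gamma$. For every $\alpha:S^p\to SO(p+1)$ there is a family as in Lemma \ref{family} with $c(S,T)=\pm\deg\alpha$ if $S\cap T=\emptyset$, and $c(S,T)=0$ otherwise.
\end{proposition}

\begin{proof}
A generic subspace $L\supset\R\one$ of dimension $p+2$ is transverse to $\Gamma$. The manifold $\X'=U_\Gamma/L$ has dimension $q$, and $\X(\Gamma)\to\X'$ is a principal bundle with group $L/\R\one$. So $\X(\Gamma)\cong\X'\times\R^{p+1}$. In coordinates $(a,y)$, the vector field of the scaling action has the form $\xi=(\xi'(a),y+e(a))$.

By Lemma \ref{quotient} there is a smooth proper function $g:\X'\to[0,\infty)$ which vanishes near $K_\Gamma$ and satisfies $\xi'g>0$ where $g>0$. Consider
\[
\Sigma=\{(a,y)\mid g(a)+\varepsilon|y|^2=1\}.
\]
The derivative of the defining function along $\xi$ is $\xi'g+2\varepsilon\langle y,y+e\rangle$. It is positive where $|y|$ exceeds the maximum of $|e|$ on $\{g\leq1\}$. If $\varepsilon$ is small, then $g\geq1/2$ on the rest of $\Sigma$, and the derivative is positive there too. For small $\varepsilon$ the hypersurface $\Sigma$ also bounds a compact neighbourhood of $K_\Gamma$. Hence it meets every scaling orbit outside $K_\Gamma$ once, transversely, and $\Sigma\cong M(\Gamma)$.

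Put $f_v(a,y)=(a,\alpha_vy)$. The linear homotopy in $y$ shows that Lemma \ref{family} applies. Put $\sigma_S$ and $\sigma_T$ in general position in $\Sigma$. Their projections to $\X'$ then meet transversely in finitely many points, all with $y\neq0$. Each of these contributes its sign times $\deg\alpha$ to $c(S,T)$, up to a common sign. So $c(S,T)$ is $\pm\deg\alpha$ times the intersection number of $K_S$ and $K_T$ in $\X'$. If $S\cap T=\emptyset$, these tori meet only at the origin, and transversely. Otherwise $|S\cup T|<q$, and translation by a vector outside $L+\R^{S\cup T}$ makes them disjoint.
\end{proof}

For the remaining constructions let $C$ be a closed component, put $\CC=C\cup\bar C$, and assume $\emptyset\notin\CC$. Then $\Gamma_0=\Gamma-\CC$ is a complex. The manifolds $M(\Gamma_0)$ and $M(\Gamma)$ agree outside the compact sets
\[
A=M(\Gamma_0)-M(\Gamma),\qquad\mu=M(\Gamma)-M(\Gamma_0)=\{[x]\in M(\Gamma)\mid\infty(x)\in\CC\}.
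\]
We describe a neighbourhood of $A$. Let $\Gamma'$ be the complex on $Q$ formed by the faces of $\Gamma_0$ which are contained in a member of $\CC$. No two of its faces cover $Q$, for they would be vertices of $\GG(P,Q)$ and hence lie in $\CC$. So $N=M(\Gamma')$ is defined.

Write points as $x=(x_Q,x_R)$, and choose a section $b\mapsto x_Q(b)$ of the $G$-bundle over $N$. This identifies $N\times\R^R$ with the space of $G$-orbits of points for which $x_Q$ is $\Gamma'$-stable and $x_R$ is finite. We call $h\in\R$ a \emph{mark} of $b\in N$ if $\{i\in Q\mid x_i(b)\neq h\}\in\CC$.

\begin{lemma}\label{marks}
If $b$ has a mark, then $\{b\}\times\R^R\subset M(\Gamma_0)$. Moreover
\[
A=\{(b,h\one)\in N\times\R^R\mid h\mbox{ is a mark of }b\}.
\]
\end{lemma}

\begin{proof}
Suppose that $S=\{i\in Q\mid x_i\neq h\}\in\CC$. For every $h'\in\R$ the set $\{i\in Q\mid x_i\neq h'\}$ contains $S$ or $Q-S$, so it is contained in no face of $\Gamma_0$. This proves the first claim and one inclusion in the second. Conversely, a point of $A$ satisfies $\{i\in Q\cup R\mid x_i\neq h\}=S\in\CC$ for some $h$. Then $x_R=h\one$, and $\infty(x)\subset S$ lies in $\Gamma'$. By the observation just made, $x_Q$ is $\Gamma'$-stable.
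\end{proof}

Call a family \emph{vertical} if it lifts to a continuous family of maps $\tilde f_v$ of the $\Gamma$-stable points with the following properties. The maps are the identity outside a closed set on which $x_R$ is finite. They change only $x_R$, and keep it finite. If $\tilde f_v(x)\neq x$, then either $\infty(x)\in\CC$, or the segment from $x$ to $\tilde f_v(x)$ consists of $\Gamma_0$-stable points. These segments give the homotopy required in Lemma \ref{family}.

Let $S,T\in\CC$ with $|S|+|T|=q$. On the torus $\sigma_S$ we have $x_j=c_j$ for $j\notin S$. Let $\Lambda$ be the subset of this torus on which the coordinates in $Q-T$ have a common finite value $h$. It is cut out transversely. As $|Q-(S\cup T)|=|S\cap T|$, there are three cases:
\begin{itemize}
\item if $|S\cap T|\geq2$, then $\Lambda$ is empty;
\item if $|S\cap T|=1$, then $\Lambda$ is a circle on which $h$ is constant;
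\item if $T=Q-S$, then $\Lambda$ is the line $x_S=h\one$, $h\in\R$.
\end{itemize}
For a vertical family define the \emph{Gauss map} $S^p\times\Lambda\to S^{p+1}$ as the direction of the vector $\tilde f_v(x)_R-h\one\in\R^R$, which is nonzero by stability. If $\Lambda$ is a line, this direction tends to that of $\mp\one$ as $h\to\pm\infty$, and we regard the Gauss map as a map on the suspension of $S^p$.

\begin{lemma}\label{gauss}
For a vertical family, $c(S,T)=0$ unless $S,T\in\CC$. If $S,T\in\CC$, then $c(S,T)$ is, up to sign, the degree of the Gauss map.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3), $\pm c(S,T)$ is the intersection number of $K_T+\R\one$ with the linear homotopy $S^p\times[0,1]\times T^S\to U_\Gamma$. If $T\in\Gamma_0$, then $K_T+\R\one$ contains no point which is $\Gamma$-stable, is $\Gamma_0$-stable, or has $\infty(x)\in\CC$. So $c(S,T)=0$. By symmetry the same holds for $S\in\Gamma_0$. For $S,T\in\CC$ the intersection points are the zeros of
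\[
S^p\times[0,1]\times\Lambda\to\R^R,\qquad(v,s,x)\mapsto(1-s)c_R+s\tilde f_v(x)_R-h\one.
\]
Their signed count is the difference of the degrees at $s=1$ and $s=0$. At $s=0$ the map does not depend on $v$, so it has degree zero.
\end{proof}

\begin{proposition}\label{barbell}
If $C$ is closed and not symmetric, then $\omega_C$ is realized.
\end{proposition}

\begin{proof}
If $\emptyset$ were a vertex, the graph would be the whole cube. So $\emptyset\notin\CC$. Write $C_1=C$ and $C_2=\bar C$, and say that a mark has \emph{type} $k$ if its set lies in $C_k$. The set of one mark of $b$ contains the complement of the set of any other mark, so distinct marks of $b$ have different types. The compact set $A_k=M(\Gamma_0)-M(\Gamma_0\cup C_k)$ is therefore the graph of $h_k\one$, for a continuous function $h_k$ on a compact set $N_k\subset N$. We have $A=A_1\sqcup A_2$, and
\[
Z=\{b\in N_1\cap N_2\mid h_1(b)<h_2(b)\}
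\]
is open and closed in $N_1\cap N_2$. Let $D_1,D_2\subset\R^R$ be the open balls of radius $|\one|/4$ about $0$ and $\one$. After changing the section we may assume that $h_k\one\in D_k$ on $Z$.

\emph{Construction.} Choose a smooth map $\gamma:S^p\times[0,1]\to\R^R$ which vanishes near $v=\infty$ and near $t=0,1$, such that $\one+\gamma$ maps with degree one onto the sphere of radius $|\one|$. The ball $D_2+\gamma(v,t)$ stays away from $D_1$. Cutting off its velocity field gives compactly supported isotopies $\phi_{v,t}$ of $\R^R$ which fix $D_1$ pointwise and translate $D_2$ by $\gamma(v,t)$. For $w\in\R^R$ let $\vartheta_w$ be the time-one map of the vector field $\chi w$, where $\chi$ has compact support and equals $1$ on a large ball. For $t,u\in[0,1]$ put
\[
\psi_{v,t,u}=\vartheta_{-u\gamma(v,t)}\circ\phi_{v,t}.
\]
These maps are supported in one closed ball $D\supset D_1\cup D_2$. They translate $D_1$ by $-u\gamma$ and $D_2$ by $(1-u)\gamma$. So they fix $D_k$ pointwise if $u=k-1$. For $t\in\{0,1\}$ they do not depend on $u$, and for $t=0$ they are the identity.

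By Lemma \ref{marks}, $Z$ has an open neighbourhood $W$ with $W\times D\subset M(\Gamma_0)$, with $W\cap N_1\cap N_2=Z$, and with $h_k\one\in D_k$ on $W\cap N_k$. Choose a smooth $\lambda:N\to[0,1]$ supported in $W$ and equal to $1$ near $Z$. The two compact sets $N_k\cap\supp\lambda\cap\supp(1-\lambda)$ are disjoint. So there is a smooth $u:N\to[0,1]$ equal to $k-1$ near the $k$-th of them. Define
\[
f_v(b,y)=(b,\psi_{v,\lambda(b),u(b)}(y)).
\]
This is the identity near $A$. Its support is thus compact in $M(\Gamma_0)-A=M(\Gamma)-\mu$, and it extends by the identity to a vertical family on $M(\Gamma)$.

\emph{The Gauss maps.} Let $S\in\CC$ and $T\in C_k$. Suppose that a point of $\Lambda$ lies in $W\times D$. The set $\{i\in Q\mid x_i\neq h\}$ is contained in $T$ and is not in $\Gamma'$, so it lies in $C_k$. Thus $b\in N_k$, and $h$ corresponds to the mark $h_k(b)$. It follows that along $\Lambda$ the family is given by $\psi_{v,\lambda(b),k-1}$.

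Deform it to the identity through $\psi_{v,s\lambda(b),k-1}$, $s\in[0,1]$. This isotopy has compact support in $M(\Gamma_0)-A_k$, so it extends to $M(\Gamma_0\cup C_k)$. That manifold contains the image of $\Lambda$, since $\infty(x)\subset T$ on $\Lambda$. The isotopy fixes $h_k\one$. Hence it deforms the Gauss map to a map independent of $v$. If $\Lambda$ is a circle, the degree is therefore zero.

Now let $S\in C_1$ and $T=Q-S$, so that $k=2$. As $h\to\pm\infty$, the point of $\Lambda$ converges in $M(\Gamma_0)$, after rescaling, to the point with $x_S=\pm\one$ and all other coordinates zero. Both limits lie in $A_1$, over $N_1\cap N_2$. For $h\to-\infty$ the limit does not lie over $Z$, so the deformation is stationary at this end. For $h\to+\infty$ it lies in $Z\times D_1$, and at this end the deformation is the direction of
\[
(v,s)\mapsto(h_1-h_2)\one-\gamma(v,s).
\]
Since $|h_2-h_1-1|<1$, this map has degree $\pm1$. So the Gauss map has degree $\pm1$.

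By Lemmas \ref{family} and \ref{gauss} we have realized an element of $\mathcal L$ with coefficients $\pm1$ at the monomials of $\omega_C$ and $0$ elsewhere. This element is $\pm\omega_C$.
\end{proof}

\begin{proposition}\label{twice}
If $C$ is closed and symmetric and $p$ is odd, then $2\omega_C$ is realized.
\end{proposition}

\begin{proof}
If $\emptyset\in C$, then $\Gamma=2^Q$, and Proposition \ref{rotate} applies with $\deg\alpha=2$. So let $\emptyset\notin C$.

Regard $SO(p+1)$ as the stabilizer of $\one$ in $SO(\R^R)$. Choose $\alpha$ of degree $\pm2$ together with a smooth based null-homotopy $\beta_{v,t}\in SO(\R^R)$, so that $\beta_{v,0}=1$ and $\beta_{v,1}=\alpha_v$. Choose $r$ with $r>2|h\one|$ for all $(b,h\one)\in A$, and let $N_A\subset N$ be the image of $A$. By Lemma \ref{marks}, $N_A$ has a neighbourhood $W$ with $W\times\{|y|<2r\}\subset M(\Gamma_0)$. Let $\lambda(b,|y|)\in[0,1]$ be smooth, compactly supported in this set, and equal to $1$ near $N_A\times\{|y|\leq r\}$. Then
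\[
f_v(b,y)=(b,\beta_{v,\lambda(b,|y|)}\,y)
\]
defines diffeomorphisms of $M(\Gamma_0)$ which fix $A$ pointwise.

Near $A$ they are induced by the $G$-equivariant maps $(x_Q,x_R)\mapsto(x_Q,\alpha_vx_R)$. The complement of an open neighbourhood of $A$ in $M(\Gamma_0)$ is a compact subset of $M(\Gamma)-\mu$. So the same formula holds at all points of $M(\Gamma)-\mu$ close to $\mu$. If $\infty(x)\in C$, then $x_R$ is finite and, since $C$ is closed, $x$ can only fail to be $\Gamma$-stable when $x_R\in\R\one$. The formula therefore preserves $\mu$, and it extends $f_v$ and $f_v^{-1}$ smoothly over $\mu$. We obtain a vertical family on $M(\Gamma)$. We extend $\lambda$ by $1$ over $\mu$.

Let $S,T\in C$. At a point $(b,y)$ of $\Lambda$ with $0<\lambda<1$, the value $h$ is, after normalization, a mark of $b$, as in the previous proof. So $b\in N_A$ and $|y|>r>2|h\one|$. Consequently
\[
\beta_{v,\lambda}(y-sh\one)-(1-s)h\one\neq0\qquad\mbox{for }s\in[0,1].
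\]
This expression does not depend on $s$ where $\lambda\in\{0,1\}$. It therefore deforms the Gauss map to the direction of $\beta_{v,\lambda}(c_R-h\one)$. As $c_R\notin\R\one$, we can next deform $\lambda$ to $1$, and we arrive at the direction of $\alpha_vc_R-h\one$. If $\Lambda$ is a line, both deformations are stationary near its ends, which tend to $\mu$. The last map is then a suspension of degree $\pm\deg\alpha=\pm2$. If $\Lambda$ is a circle, the last map factors through $S^p$ and has degree zero. Lemmas \ref{family} and \ref{gauss} complete the proof.
\end{proof}

\begin{corollary}\label{iso}
All of $2\mathcal L$ is realized, and $\omega:\Omega\to\mathcal L$ is an isomorphism.
\end{corollary}

\begin{proof}
The first statement follows from Propositions \ref{barbell} and \ref{twice}. Write a given element of $\mathcal L$ as $(\nu\otimes1)\delta$, with $\nu$ an additive endomorphism of $H^*(M)$. Then $\nu^2=0$, and $1+t\nu\in\Omega$ for all even $t$. Multiplicativity is a polynomial condition on $t$, and $H^*(M)$ is torsion free. So $1+\nu\in\Omega$.
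\end{proof}

\section{The Hopf invariant and the proofs of the theorems}\label{hopf}

We recall the Kervaire form \cite{Bro,Brn}. Let $Y$ be a closed stably framed manifold of dimension $2p$. Composing the stable Pontryagin--Thom map $S^{2p}\to Y_+$ with a class $y\in H^p(Y;\Z/2)$ gives an element $\Phi(y)\in\pi^s_{2p}(K(\Z/2,p))\cong\Z/2$. This group is detected by the functional operation $Sq^{p+1}$, and
\[
\Phi(y+y')=\Phi(y)+\Phi(y')+\langle yy',[Y]\rangle.
\]
If $y$ is pulled back from $S^p$, then $\Phi(y)$ is the mod $2$ Hopf invariant of an element of $\pi_p^s$. For odd $p\notin\{1,3,7\}$ it vanishes by Adams' theorem \cite{Ad}.

\begin{proposition}\label{obstruction}
Let $p$ be odd with $p\notin\{1,3,7\}$, and suppose that $\lk P=2^Q$, so that $C=2^Q$ is a closed symmetric component. If $\varphi\in\Omega$ is induced by a continuous map $f$, then the coefficient of $\omega_C$ in $\omega(\varphi)$ is even.
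\end{proposition}

\begin{proof}
The submanifold $Y=\{x_i=\infty\mbox{ for all }i\in Q\}$ has dimension $2p$ and is dual to $X_Q$. It can be stably framed, since its normal bundle is trivial and $M$ is a regular level set in a torus. Varying the constants $c_R$ shows that $\sigma_{P\cup Q}$ is an embedding with trivial normal bundle. So its dual class $y\in H^p(M)$ is pulled back from $S^p$. The same then holds for $f^*y=y+a$, where $a\in B^p$.

Each monomial $X_J$ of degree $p$ is also pulled back from $S^p$, and products of two such monomials vanish on $[Y]$ because $B^d=0$. On $Y$ we therefore have $\Phi(y)=\Phi(y+a)=\Phi(a)=0$. Hence
\[
\langle ya,[Y]\rangle=\pm\langle aX_Q,\sigma_{P\cup Q}\rangle=\pm\langle a,\sigma_P\rangle=\pm(f_*\sigma_P-\sigma_P)\cdot\sigma_{P\cup Q}
\]
is even. By Proposition \ref{omega} this is the coefficient in question, up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
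By Theorem \ref{schuetz} we may take $\ell=\ell'$. By Corollary \ref{reduce} the index of $\DD$ equals $[\Omega:\Omega\cap\DD]$, which divides $[\mathcal L:2\mathcal L]$ by Corollary \ref{iso}. This is (2).

For (1) we may assume $\varphi\in\Omega$, and we may subtract realized elements from $\omega(\varphi)$. Let $P$ have $p\in\{1,3\}$ elements and admit a closed symmetric component. By Lemma \ref{comb}(1), the set $Q$ is determined. Fix a vertex $S_+$ as in that lemma. If $S_+$ lies in a closed symmetric component $C$, then Lemma \ref{comb}(2) allows us to apply Proposition \ref{rotate} with $\deg\alpha=1$. This realizes an element of $\mathcal L$ which involves only components belonging to $P$, and in which $\omega_C$ has coefficient $\pm1$. We use it to remove $\omega_C$ from $\omega(\varphi)$. After doing so for all such $P$, we remove all non-symmetric components by Proposition \ref{barbell}.

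Every component left is symmetric, with $p$ odd. By Lemma \ref{comb}(3) it satisfies
\begin{equation}\label{left}
p\geq5,\qquad\mbox{or}\qquad q\geq8\mbox{ and }|S|\geq3\mbox{ for all its vertices }S.
\end{equation}
So $\omega(\varphi)$ now involves only monomials $X_I\otimes X_J$ with $|I|\geq4$. This means that $\varphi$ is the identity in degrees at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each alternative in (\ref{left}) forces $n-3=2p+q\geq10$. For $n\leq12$ no component is left, and $\varphi\in\DD$.

For $n\geq13$ take $\ell=(\varepsilon,\ldots,\varepsilon,1,1,1,1,1,1,1,6)$ with $\varepsilon>0$ small. Then $\Delta=2^{[n-8]}$ and $\M_\ell\cong T^{n-8}\times S^5$. Let $P=[5]$, $Q=[n-8]-P$ and $C=2^Q$. By Corollary \ref{iso} there is an automorphism $\varphi$ with $\omega(\varphi)=\omega_C$. By Proposition \ref{obstruction} no continuous map induces it.
\end{proof}

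\begin{proof}[Proof of Theorem \ref{equi}]
The case $n=3$ is trivial, so let $n=2r+3$ with $r\geq1$. Then $d=2r$, and $\Delta$ consists of the subsets of $[n-1]$ with at most $r$ elements. By Lemma \ref{comb}(1), a closed symmetric component has $Q=\emptyset$ and $p=r$. Conversely, each of the $s=\binom{n-1}{r}$ sets $P$ with $r$ elements has $\lk P=\{\emptyset\}$ and gives one such component.

If $r$ is even, these components do not contribute to $\mathcal L$. If $r\in\{1,3,7\}$, they are realized by Proposition \ref{rotate}. In both cases Proposition \ref{barbell} shows that the index is $1$. For the other odd $r$, Propositions \ref{barbell}, \ref{twice} and \ref{obstruction} show that an element of $\mathcal L$ is realized if and only if these $s$ coefficients are even. The index is then $2^s$, by Corollaries \ref{reduce} and \ref{iso}.
\end{proof}

\begin{remark}\label{last}
For an arbitrary chamber the index divides $2^s$, where $s$ is the number of closed symmetric components with $p$ odd which satisfy (\ref{left}). We have not decided in general which sums of the corresponding classes $\omega_C$ are realized.

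Genericity cannot be dropped from Theorems \ref{main} and \ref{alln}. For $\ell=(1,1,1,1)$ the space $\M_\ell$ is a graph made of three circles which touch in pairs. Its homeomorphisms act on cohomology through a finite group, while $\Aut H^*(\M_\ell)=GL_4(\Z)$.
\end{remark}

\end{document}
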